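\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\tS}{\tilde S}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Multiplicative Spherical Integrals of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the leading order of the multiplicative spherical integral, that is, of the Heckman--Opdam function of type $A$, for every $\beta>0$ and every bounded argument $\theta\in\R^N$. When $\theta$ has $k$ non-zero coordinates, at arbitrary positions, the logarithm of the integral is a sum of explicit one-dimensional terms up to an error $O(k^2\log(eN/k))$, and this order is attained. The additive formula remains valid whenever $\|\theta\|_1=o(N)$ and can fail beyond that. At extensive rank the limit is a difference of two Guionnet--Zeitouni limits. This extends Husson's theorem on finitely many leading coordinates and answers the two questions that conclude his paper.
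\end{abstract}

\section{Introduction}

The large $N$ behavior of the Harish-Chandra--Itzykson--Zuber integral
\[ HCIZ(A,A')=\int_{\mathcal U_N^2}\exp\big(N\operatorname{Tr}(AUA'U^*)\big)\,dU \]
and of its orthogonal version is known at every rank of $A'$. Rank one is due to Guionnet and Ma\"ida \cite{GuiMai}, finite rank to Guionnet and Husson \cite{GuiHus}, rank $o(N)$ to Husson and Ko \cite{HusKo}, and rank of order $N$ to Guionnet and Zeitouni \cite{GZ}. Our aim is an equally complete description of the integral that plays the same role for products of matrices:
\begin{equation}\label{haar}
I_N(\theta,X)=\int_{\mathcal U_N^\beta}\prod_{i=1}^N\det\big([U^*XU]_i\big)^{\frac{\beta N}2(\theta_i-\theta_{i+1})}\,dU .
\end{equation}
Here $X$ is positive definite, $[\,\cdot\,]_i$ is the upper left $i\times i$ corner, and $\theta_{N+1}=0$.

Mergny and Potters \cite{MerPot} related the case $\theta=(\theta_1,0,\dots,0)$ to the $S$-transform. Husson \cite{Hus} proved, for $\beta=1,2$ and $\theta$ supported on the first $k$ coordinates with $k$ fixed, that $N^{-1}\log I_N$ converges to a sum of one-dimensional terms, each $\theta_i$ being paired with an extreme eigenvalue of $X$. He asked what happens when the support of $\theta$ moves with $N$ and, following \cite{MerPot}, when its size tends to infinity.

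Some neighboring results are known. For $\beta=2$, the Gelfand--Naimark formula writes $I_N$ as a ratio of two HCIZ integrals, so that \cite{GZ} covers extensive rank. Also for $\beta=2$, Gorin and Sun \cite{GorSun} (see also \cite{Ahn}) treat a fixed number of coordinates at arbitrary positions, provided the numbers $\theta_i-i/N$ stay near $[-1,0]$. Outliers play no role in that range, and their expansion there is finer than ours. Guionnet and Huang \cite{GuiHua} obtain the asymptotics of Jack polynomials at scale $N^2$ for all $\beta$, when the variables follow a smooth profile. This corresponds to non-increasing $\theta$. Huang and McSwiggen \cite{HuaMcS} treat multivariate Bessel functions for $\beta\ge1$ and leave open the corresponding limit for Heckman--Opdam functions.

We allow every $\beta>0$ and every bounded $\theta$. The relevant parameters are the numbers $\theta_i-i/N$, and the $j$-th largest of them is paired with the $j$-th largest eigenvalue of $X$. This rule gives the logarithm of $I_N$ to leading order as long as $\|\theta\|_1=o(N)$, with an error bound of optimal order for sparse $\theta$. At all ranks, $\frac2\beta\log I_N$ is independent of $\beta$ to leading order.

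The results are stated in section \ref{def}, and section \ref{rank1} treats one coordinate. Section \ref{sub} is devoted to sublinear rank. We keep the Schur complement recursion of \cite{Hus}, but we replace its variational analysis by inequalities that hold at finite $N$. In subsections \ref{onesign} and \ref{twosigns} the pairing is derived from the Pieri and branching rules for Jack polynomials. In subsection \ref{bulk} the remaining coordinates are handled by a martingale argument. Subsection \ref{proofmain} assembles these estimates, and subsection \ref{opt} shows that the result is sharp. In section \ref{ext} we treat extensive rank by coupling Dyson Brownian motions with different values of $\beta$.

\subsection{Notations}
We put $\kappa=\beta/2$ and $t_i=(i-\frac12)/N$. The orthogonal and unitary groups are $\mathcal U_N^1$ and $\mathcal U_N^2$. Spectra are listed in non-increasing order. For $x\in(0,\infty)^n$ we write $\mu_x=\frac1n\sum\delta_{x_i}$, $\Delta(x)=\prod_{i<j}(x_i-x_j)$, and $x^{-1}$ for the list of inverses. The Euclidean norm is $|\cdot|$. The letter $\gamma$ always denotes a Dirichlet vector with all parameters equal to $\kappa$.

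We fix $M\ge1$. The set of probability measures on $[1/M,M]$ is $\mathcal P_M$, with the Wasserstein distance $W_1$. The image of $\mu$ under $x\mapsto1/x$ is $\check\mu$. Constants $C$ and $O(\cdot)$ depend only on $\beta$ and $M$, and $c_\kappa,C_\kappa$ depend only on $\beta$.

For $\mu\in\mathcal P_M$ and $t\in[0,1]$, let $\tS_\mu(-t)$ be the unique root $c>0$ of
\begin{equation}\label{Sdef}
\int\frac{x-c}{tx+(1-t)c}\,d\mu(x)=0 .
\end{equation}
This is the modified $S$-transform $\tS_\mu(u)=\frac u{u+1}T_\mu^{-1}(u)$ of \cite{MerPot,Hus}, where $T_\mu(z)=\int\frac x{z-x}d\mu(x)$.

\section{Definitions and statement of the results}\label{def}

Given $x\in\R^n$, the $n-1$ roots of $\sum_i\gamma_i\prod_{m\ne i}(z-x_m)$ interlace with $x$. If the $x_i$ are distinct, these roots have the Dixon--Anderson density \cite[Chapter 4]{For}
\[ Q_n(x,y)=\frac{\Gamma(n\kappa)}{\Gamma(\kappa)^n}\,\frac{\Delta(y)}{\Delta(x)^{2\kappa-1}}\prod_{i,j}|x_i-y_j|^{\kappa-1}. \]
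Iterating this step gives the $\beta$-corners process $x=x^n,x^{n-1},\dots,x^1$. For $\beta=1,2$ it has the law of the spectra of the corners of $U^*\diag(x)U$. The next definition therefore extends \eqref{haar} to all $\beta>0$.

\begin{defi}
For $x\in(0,\infty)^n$, let $\Pi_j$ be the product of the entries of $x^j$, with $\Pi_0=1$. For $s\in\R^n$ set
\[ \Phi(s;x)=\E\prod_{j=1}^n(\Pi_j/\Pi_{j-1})^{\kappa s_j},\qquad f(s;x)=\frac1\kappa\log\Phi(s;x). \]
A shorter vector $s$ is completed by zeros on the right. If $X$ has spectrum $x\in(0,\infty)^N$, we put $I_N(\theta,X)=\Phi(N\theta;x)$.
\end{defi}

\begin{defi}
For $\mu\in\mathcal P_M$ and $\lambda\in[1/M,M]$, let
\begin{align*}
J(u,\lambda,\mu)&=\inf_{z>\lambda}\Big\{u\log z-\int\log\Big(1-\frac{x\wedge\lambda}z\Big)d\mu(x)\Big\}\\
&\qquad+u\log u-(1+u)\log(1+u)&&\text{if }u>0,\\
J(u,\lambda,\mu)&=J(u,\mu):=\int_0^u\log\tS_\mu(v)\,dv&&\text{if }-1\le u\le0,\\
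J(u,\lambda,\mu)&=J(-1,\mu)+J(-1-u,1/\lambda,\check\mu)&&\text{if }u<-1.
\end{align*}
\end{defi}

Locating the infimum by differentiation shows that this is the function $J$ of \cite{Hus} wherever the latter is defined. The truncation $x\wedge\lambda$ only serves to allow values of $\lambda$ inside the support of $\mu$.

Throughout we assume that
\begin{equation}\label{hyp}
\|X\|\le M,\qquad\|X^{-1}\|\le M,\qquad\|\theta\|_\infty\le M .
\end{equation}
Let $x_1\ge\dots\ge x_N$ be the eigenvalues of $X$. Let $u_1\ge\dots\ge u_N$ be the numbers $\theta_i-t_i$ in non-increasing order, and set
\[ \mathcal J_N(\theta,X,\mu)=\sum_{j=1}^N\big[J(u_j,x_j,\mu)-J(-t_j,\mu)\big]. \]
Let $\sigma_k(\theta)$ be the Euclidean norm of what remains of $\theta$ once its $k$ largest coordinates in absolute value are removed.

\begin{theo}\label{main}
Let $\beta>0$ and assume \eqref{hyp}. For all $1\le k\le N$,
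\[ \Big|\frac2\beta\log I_N(\theta,X)-N\mathcal J_N(\theta,X,\mu_x)\Big|\le C\Big(k^2\log\frac{eN}k+N\sigma_k(\theta)^2\Big). \]
In particular the error is $O(k^2\log(eN/k))$ if $\theta$ has at most $k$ non-zero coordinates, wherever they lie.
\end{theo}

\begin{cor}\label{cor}
Let $(\theta^N,X_N)$ satisfy \eqref{hyp}, and let the spectral measure of $X_N$ converge to $\mu$.
\begin{enumerate}
\item If $\|\theta^N\|_1=o(N)$, then
\[ \frac1N\log I_N(\theta^N,X_N)=\frac\beta2\mathcal J_N(\theta^N,X_N,\mu)+o(1+\|\theta^N\|_1). \]
\item Fix $k$. Suppose that $\theta^N$ takes the values $\vartheta_1,\dots,\vartheta_k$ at distinct positions $i_1(N),\dots,i_k(N)$ and vanishes elsewhere. Suppose that $i_m(N)/N\to\tau_m$, with labels chosen so that $\vartheta_m-\tau_m$ is non-increasing. Assume that $x_m\to\lambda_m$ if $\vartheta_m-\tau_m>0$, and that $x_{N-k+m}\to\lambda_m$ if $\vartheta_m-\tau_m<-1$. The other $\lambda_m$ are irrelevant. Then
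\[ \lim_{N\to\infty}\frac1N\log I_N(\theta^N,X_N)=\frac\beta2\sum_{m=1}^k\big[J(\vartheta_m-\tau_m,\lambda_m,\mu)-J(-\tau_m,\mu)\big]. \]
\end{enumerate}
\end{cor}

The main theorem of \cite{Hus} is the case $\beta\in\{1,2\}$, $i_m(N)\le k$ of (2). The following example shows that the error in Theorem \ref{main} has the right order. With $k=\lfloor\epsilon N\rfloor$ and $\epsilon$ small, it also shows that the condition $\|\theta^N\|_1=o(N)$ cannot be dropped from (1).

\begin{prop}\label{sharp}
Let $\beta=2$ and $k\le N/6$. Let $\theta=(1,\dots,1,0,\dots,0)$ and $x=(4,\dots,4,1,\dots,1)$, where the first block has length $k$ in both cases. Then, with a universal constant $C$,
\[ N\mathcal J_N(\theta,X,\mu_x)-\log I_N(\theta,X)\ge\tfrac12k^2\log(N/k)-Ck^2 . \]
\end{prop}

For the remaining range we use the theorem of Guionnet and Zeitouni \cite{GZ}. It states that $N^{-2}\log HCIZ(A_N,A'_N)$ has a limit $\mathcal I(\nu,\nu')$ whenever $A_N,A_N'$ are uniformly bounded and their spectral measures converge to $\nu,\nu'$.

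\begin{theo}\label{extensive}
Let $\beta>0$ and assume \eqref{hyp}. Then
\[ \frac2\beta\log I_N(\theta,X)=\log\frac{HCIZ(\log X,\diag(\theta_i-t_i))}{HCIZ(\log X,\diag(-t_i))}+R_N, \]
where
\[ |R_N|\le C\min\big\{N^{7/4},\ N^{15/16}\log(eN)\,(1+\|\theta\|_1)\big\}. \]
In particular, if the spectral measure of $\log X_N$ converges to $\nu$ and $\frac1N\sum_i\delta_{\theta^N_i-t_i}$ converges to $\nu'$, then
\[ \lim_{N\to\infty}\frac1{N^2}\log I_N(\theta^N,X_N)=\frac\beta2\Big[\mathcal I(\nu,\nu')-\mathcal I(\nu,\mathrm{Unif}[-1,0])\Big]. \]
\end{theo}

We now collect the properties of $\Phi$ and $J$ that the proofs use. By continuity we may assume, when convenient, that the $x_i$ are distinct.

Let $Q_m^{\rm sh}$ be obtained from $Q_m$ by replacing every difference $|v|$ by $2\sinh(|v|/2)$. For an interlacing array $a=a^n,\dots,a^1$, let $\Sigma_j$ be the sum of the entries of $a^j$, with $\Sigma_0=0$. Define
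\begin{equation}\label{HO}
H(\ell;a)=\int\exp\Big(\kappa\sum_{j=1}^n\ell_j(\Sigma_j-\Sigma_{j-1})\Big)\prod_{m=2}^nQ_m^{\rm sh}(a^m,a^{m-1})\,da^{m-1}.
\end{equation}
Up to a factor depending only on $a$, this is the Heckman--Opdam function of \cite[Section 6]{BorGor} evaluated at $\kappa\ell$. It is a limit of Macdonald polynomials \cite[Proposition 6.2]{BorGor}, and hence it is symmetric in $\ell$.

In logarithmic coordinates, the kernel $Q_m$ becomes $Q_m^{\rm sh}\exp(\frac\kappa2[m\Sigma_{m-1}-(m-1)\Sigma_m])$. Multiplying over $m$ gives
\begin{equation}\label{PhiH}
\Phi(s;x)=H(s+\rho;\log x),\qquad\rho_j=\tfrac{n+1}2-j .
\end{equation}

\begin{lemma}\label{basic}
Let $x\in(0,\infty)^n$ and $s\in\R^n$.
\begin{enumerate}
\item $f(s;x)$ is a symmetric function of the numbers $s_i-i$. Moreover $f(s;x)=f(s^*;x^{-1})$, where $s^*=(-s_n,\dots,-s_1)$.
\item Let $d=\langle\gamma,x\rangle$ and define $y=y(x,\gamma)$ by
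\begin{equation}\label{step}
d\prod_{j=1}^{n-1}(z-y_j)=\sum_{i=1}^n\gamma_ix_i\prod_{m\ne i}(z-x_m).
\end{equation}
Then $x_i\ge y_i\ge x_{i+1}$ and $\Phi(s;x)=\E\big[d^{\kappa s_1}\Phi(s_2,\dots,s_n;y)\big]$.
\item $f$ is convex in $s$, and $f(s+c\mathbf 1;x)=f(s;x)+c\sum\log x_i$. If $x\in[1/M,M]^n$, then $|f(s;x)-f(s';x)|\le\|s-s'\|_1\log M$.
\item If $\alpha=\kappa s$ is a non-increasing vector of integers, then $\Phi(s;x)=P_\alpha(x)/P_\alpha(1^n)$, where $P_\alpha$ is the Jack (Laurent) polynomial of parameter $1/\kappa$ in the notation of \cite{Mac}. Its coefficients are non-negative and all its exponents lie in $[\alpha_n,\alpha_1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (1) follows from \eqref{PhiH}, the symmetry of $H$, and the identity $H(\ell;a)=H(-\ell;-a)$. Point (3) holds because $\Pi_j/\Pi_{j-1}\in[x_n,x_1]$. Point (4) follows by iterating the formula of Okounkov and Olshanski \cite[Section 6]{OO}. That formula says that $Q_n$ maps $P_\alpha(y)/P_\alpha(1^{n-1})$ to $P_\alpha(x)/P_\alpha(1^n)$ when $\alpha_n=0$. The statements on coefficients and exponents come from the branching rule recalled in subsection \ref{onesign}.

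Point (2) is the Schur complement recursion of \cite{Hus} when $\beta=1,2$. In general, (1) gives $\Phi(s;x)=\Phi(s_2-1,\dots,s_n-1,s_1+n-1;x)$. Condition on $y=x^{n-1}$, which is the set of zeros of $\sum w_i/(z-x_i)$ for a Dirichlet vector $w$. With $d=\prod x_i/\prod y_j=\langle w,1/x\rangle^{-1}$ we get
\[ \Phi(s;x)=\E\Big[\prod_ix_i^{-\kappa}\,\langle w,1/x\rangle^{-\kappa n}\,d^{\kappa s_1}\,\Phi(s_2,\dots,s_n;y)\Big]. \]
The weight $\prod x_i^{-\kappa}\langle w,1/x\rangle^{-\kappa n}$ turns the law of $w$ into the law of $(\gamma_ix_i/\langle\gamma,x\rangle)_i$, which proves (2).
\end{proof}

For $s\ge0$ and $x\in(0,\infty)^n$ we set $K(0,\lambda,x)=0$ and, if $s>0$,
\begin{align*}
K(s,\lambda,x)=nJ(s/n,\lambda,\mu_x)&=\inf_{z>\lambda}\Big\{s\log z-\sum_i\log\Big(1-\frac{x_i\wedge\lambda}z\Big)\Big\}\\
&\qquad+s\log s+n\log n-(n+s)\log(n+s).
\end{align*}
We also abbreviate $D=k\log(eN/k)$. Note that $D\ge\max(k,\log(eN))$ for $1\le k\le N$.

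\begin{lemma}\label{Jlem}
Let $\mu,\nu\in\mathcal P_M$ and $\lambda\in[1/M,M]$.
\begin{enumerate}
\item We have $\tS_\mu(-t)\in[1/M,M]$, $\tS_{\check\mu}(-t)=1/\tS_\mu(t-1)$, and
\[ |\tS_\mu(-t)-\tS_\nu(-t')|\le C(|t-t'|+W_1(\mu,\nu)). \]
\item For $0\le u\le M$, $J(u,\lambda,\mu)=u\log\int(x\wedge\lambda)\,d\mu(x)+O(u^2)$.
\item $J$ is continuous on $[-M-1,M]\times[1/M,M]\times\mathcal P_M$.
\item Let $4k\le N$ and $0\le s\le MN$. If $x'$ is obtained from $x\in[1/M,M]^N$ by deleting at most $2k$ entries, then $|K(s,\lambda,x')-K(s,\lambda,x)|\le CD$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integrand in \eqref{Sdef} is Lipschitz in $(x,t)$, and its $c$-derivative $-x/(tx+(1-t)c)^2$ stays away from $0$. It changes sign under $(x,c,t)\mapsto(1/x,1/c,1-t)$. This gives (1).

For (2), let $m=\int(x\wedge\lambda)d\mu$. The substitution $z=(1+u)c/u$ gives
\[ J(u,\lambda,\mu)=\inf_{c>u\lambda/(1+u)}\Big\{u\log c-\int\log\Big(1+u-u\frac{x\wedge\lambda}c\Big)d\mu(x)\Big\}. \]
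Since $\log(1+v)\le v$, the expression in braces is at least $u(\log c-1+m/c)\ge u\log m$. For the upper bound take $c=m$ when $u$ is small, and $c=\lambda$ otherwise.

Next, restricting the infimum in the definition of $J$ to $z\ge(1+\delta)\lambda$ increases it by at most $u\delta$, as one sees by replacing $z$ by $(1+\delta)z$. For $u$ away from $0$ the restricted infimum is attained in a fixed compact set and is continuous. Together with (1) and (2), this gives (3).

For (4) take $\delta=k/N$. The restriction changes $K$ by $O(k)$. Each deleted entry then changes the infimum by at most $\log(1+N/k)$, and the other terms by $O(1)$.
\end{proof}

\section{The case of one coordinate}\label{rank1}

The following quantitative version of the rank one result of \cite{MerPot,Hus} requires no assumption on the spectrum.

\begin{lemma}\label{lemrank1}
For all $n\ge1$, $x\in(0,\infty)^n$ and $s\ge0$,
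\[ |f((s);x)-K(s,x_1,x)|\le C_\kappa\log(2+s). \]
\end{lemma}

\begin{proof}
Let $s>0$, let $G_1,\dots,G_n$ be independent Gamma$(\kappa)$ variables, and put $Y=\sum x_iG_i$. By Lemma \ref{basic}(2), $\Phi((s);x)=\E\langle\gamma,x\rangle^{\kappa s}$, so
\[ \E Y^{\kappa s}=\Phi((s);x)\,\Gamma(\kappa n+\kappa s)/\Gamma(\kappa n). \]
The infimum defining $K(s,x_1,x)$ is attained at the point $z>x_1$ where $\sum x_i/(z-x_i)=s$. An exponential change of measure gives
\[ \E Y^{\kappa s}=\prod_i(1-x_i/z)^{-\kappa}\;\E h(\tilde Y),\qquad h(v)=v^{\kappa s}e^{-v/z},\qquad\tilde Y=\sum_i\frac{zx_i}{z-x_i}G_i . \]
The mean of $\tilde Y$ is $m=\kappa sz$, which is also the point where $h$ is maximal. We claim that
\begin{equation}\label{hm}
c_\kappa(2+s)^{-1}h(m)\le\E h(\tilde Y)\le h(m)=(\kappa sz/e)^{\kappa s}.
\end{equation}

The kurtosis of $\tilde Y$ is at most $3+6/\kappa$. Hence $\Pp(\tilde Y\le m)$ and $\Pp(\tilde Y\ge m)$ are both at least some $c_\kappa>0$. By Markov's inequality, $\Pp(m\le\tilde Y\le C_\kappa m)\ge c_\kappa/2$ for $C_\kappa$ large enough. Now $\tilde Y$ is self-decomposable, and self-decomposable laws are unimodal \cite{Yam}. So its density is non-decreasing on $(0,m)$ or non-increasing on $(m,\infty)$. In both cases, after decreasing $c_\kappa$,
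\[ \Pp(|\tilde Y-m|\le\epsilon m)\ge c_\kappa\epsilon\qquad\text{for }\epsilon=1/(2+s). \]
On this event $h(\tilde Y)\ge e^{-\kappa s\epsilon^2}h(m)$, which proves \eqref{hm}.

Finally, Stirling's formula gives
\[ \frac1\kappa\log\frac{\Gamma(\kappa n+\kappa s)}{\Gamma(\kappa n)}=(n+s)\log(n+s)-n\log n+s\log\kappa-s \]
up to an error of at most $C_\kappa\log(2+s)$. The lemma follows.
\end{proof}

\section{The case of sublinear rank}\label{sub}

\subsection{Arguments of one sign}\label{onesign}

The next inequality is the reason for the pairing: the first row of a partition uses up the largest eigenvalue. Write $\bar P_\alpha(x)=P_\alpha(x)/P_\alpha(1^n)$ for $x\in(0,\infty)^n$.

\begin{lemma}\label{peel}
Let $\alpha$ be a partition with at most $k<n$ parts, and let $\alpha^-=(\alpha_2,\alpha_3,\dots)$. For all $x_1\ge\dots\ge x_n>0$,
\[ 0\le\log\frac{\bar P_\alpha(x_1,\dots,x_n)}{\bar P_{(\alpha_1)}(x_1,\dots,x_n)\,\bar P_{\alpha^-}(x_2,\dots,x_n)}\le C_\kappa\,k\log\Big(2+\frac{\alpha_1}k\Big). \]
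\end{lemma}

\begin{proof}
The first inequality follows from Lemma \ref{basic}(2), since $y_i\ge x_{i+1}$ and $\bar P_{\alpha^-}$ is non-decreasing in each variable.

For the second, put $E=k\log(2+\alpha_1/k)$ and $x'=(x_2,\dots,x_n)$. We recall some formulas from \cite[VI.6, VI.7, VI.10]{Mac}. For a box of a partition $\zeta$ with arm $a$ and leg $l$, let $b_\zeta=(a+\kappa l+\kappa)/(a+\kappa l+1)$, and let $b_\zeta=1$ outside $\zeta$. Define $g_r$ by $\sum_rg_r(x)z^r=\prod_i(1-x_iz)^{-\kappa}$; it is a multiple of $P_{(r)}$. The branching and Pieri rules read
\[ P_\alpha(x)=\sum_\zeta\psi_{\alpha/\zeta}\,x_1^{|\alpha|-|\zeta|}P_\zeta(x'),\qquad g_rP_{\alpha^-}=\sum_{|\zeta|=|\alpha^-|+r}\varphi_{\zeta/\alpha^-}P_\zeta , \]
where $|\zeta|$ is the number of boxes and the sums run over horizontal strips. For a horizontal strip $\zeta/\zeta'$, both $\varphi_{\zeta/\zeta'}$ and $1/\psi_{\zeta/\zeta'}$ are products of $b_\zeta/b_{\zeta'}$ over subsets of the boxes of $\zeta$.

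Let $\omega(h)=\log\frac{h+\kappa}{h+1}$. For $h\ge0$ we have $|\omega(h)|\le C_\kappa/(1+h)$ and $|\omega'(h)|\le C_\kappa/(1+h)^2$. Consider row $i$, and put $r_i=\zeta_i-\zeta_i'$. In passing from $\zeta'$ to $\zeta$, the quantity $a+\kappa l$ of a box of $\zeta'$ in this row increases by at most $r_i+\kappa$. The sum of $|\log(b_\zeta/b_{\zeta'})|$ over the row is therefore at most
\[ C_\kappa\sum_{a\ge0}\Big(\frac1{1+a}-\frac1{1+a+r_i+\kappa}\Big)+C_\kappa\sum_{0\le a<r_i}\frac1{1+a}\le C_\kappa\log(2+r_i). \]
If $\alpha/\zeta$ is a horizontal strip, then so is $\zeta/\alpha^-$. Both strips have at most $\alpha_1$ boxes in at most $k$ rows. By concavity of the logarithm,
\[ |\log\psi_{\alpha/\zeta}|+|\log\varphi_{\zeta/\alpha^-}|\le C_\kappa E . \]

Write $(v)_r=v(v+1)\cdots(v+r-1)$. Then
\[ g_{\alpha_1}(x)P_{\alpha^-}(x')=\sum_{r=0}^{\alpha_1}\frac{(\kappa)_r}{r!}x_1^r\sum_{|\zeta|=|\alpha|-r}\varphi_{\zeta/\alpha^-}P_\zeta(x'), \]
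and $(\kappa)_r/r!\ge c_\kappa/(1+r)\ge e^{-C_\kappa E}$. Every term of the branching rule appears in this sum of non-negative terms. Comparing coefficients gives
\begin{equation}\label{unnorm}
P_\alpha(x)\le e^{C_\kappa E}g_{\alpha_1}(x)P_{\alpha^-}(x').
\end{equation}

It remains to normalize. By \cite[VI (10.20)]{Mac},
\[ P_\alpha(1^n)=\prod_{(i,j)\in\alpha}\frac{\kappa(n-i+1)+j-1}{a+\kappa l+\kappa}. \]
The rows $i\ge2$ contribute $P_{\alpha^-}(1^{n-1})$. The first row contributes at least $(\kappa n)_{\alpha_1}/(\kappa k)_{\alpha_1}$. Since $g_{\alpha_1}(1^n)=(\kappa n)_{\alpha_1}/\alpha_1!$, we obtain
\[ \frac{g_{\alpha_1}(1^n)P_{\alpha^-}(1^{n-1})}{P_\alpha(1^n)}\le\frac{(\kappa k)_{\alpha_1}}{\alpha_1!}\le\binom{\alpha_1+\lceil\kappa k\rceil}{\lceil\kappa k\rceil}\le e^{C_\kappa E}. \]
Together with \eqref{unnorm}, this proves the lemma.
\end{proof}

\subsection{Arguments of both signs}\label{twosigns}

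\begin{prop}\label{edge}
Let $4k\le N$, $\kappa N\ge2$ and $x\in[1/M,M]^N$. Let $s\in[-MN,MN]^N$ be non-increasing, with $s_j=0$ for $k<j\le N-k$. Then
\[ f(s;x)=\sum_{j\le k}K(s_j,x_j,x)+\sum_{j>N-k}K(-s_j,1/x_j,x^{-1})+O(kD). \]
\end{prop}

\begin{proof}
By Lemma \ref{lemrank1}, $K(r,x_j,x)=f((r);x\wedge x_j)+O(D)$ for $0\le r\le MN$, and likewise for $x^{-1}$. By Lemma \ref{basic}(3), rounding $s$ toward $0$ so that $\kappa s$ has integer entries changes both sides by $O(kD)$. We assume this has been done. Write $s=(s^+,0,\dots,0,s^-)$ with $s^\pm\in\R^k$.

\emph{Step 1: one sign.} Let $x'$ be obtained from $x$ by deleting at most $k$ entries, none of them among the first $k$. Iterating Lemma \ref{peel}, and then applying Lemmas \ref{lemrank1} and \ref{Jlem}(4), we get
\begin{equation}\label{pure}
f(s^+;x')=\sum_{j\le k}f((s_j);x_j',x'_{j+1},\dots)+O(kD)=\sum_{j\le k}K(s_j,x_j,x)+O(kD).
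\end{equation}
Suppose instead that none of the deleted entries is among the last $k$. Then, by Lemma \ref{basic}(1) and the same argument,
\begin{equation}\label{pureneg}
f(0,\dots,0,s^-;x')=\sum_{j>N-k}K(-s_j,1/x_j,x^{-1})+O(kD).
\end{equation}

\emph{Step 2: upper bound.} Applying Lemma \ref{basic}(2) $k$ times gives
\[ \Phi(s;x)=\E\Big[\prod_{i\le k}d_i^{\kappa s_i}\;\Phi(0,\dots,0,s^-;y)\Big],\qquad y_i\ge x_{i+k}, \]
where $d_1,\dots,d_k$ are the successive values of $d$. By Lemma \ref{basic}(4), the last factor is non-increasing in each $y_i$. Hence
\[ f(s;x)\le f(s^+;x)+f(0,\dots,0,s^-;x_{k+1},\dots,x_N), \]
and we conclude by \eqref{pure} and \eqref{pureneg}.

\emph{Step 3: lower bound.} We force the recursion to leave $w=(x_{N-k+1},\dots,x_N)$ almost untouched. Let $v\in[1/M,M]^n$ with $N/2\le n\le N-k$. Let $(r,s')\in[-MN,MN]^{n+k}$ be non-increasing, with $\kappa(r,s')$ integral. We claim that
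\begin{equation}\label{freeze}
\Phi(r,s';v\cup w)\ge e^{-CD}\,\E\big[\langle\gamma',v\rangle^{\kappa r}\,\Phi(s';y(v,\gamma')\cup w)\big],
\end{equation}
where $\gamma'$ is Dirichlet of dimension $n$.

Indeed, the Dirichlet weights attached to $v\cup w$ can be written $\gamma=((1-\eta)\gamma',\eta\gamma'')$. Here $\eta,\gamma',\gamma''$ are independent and $\eta$ is Beta$(\kappa k,\kappa n)$. At $\eta=0$ we have $d=\langle\gamma',v\rangle$ and $y=y(v,\gamma')\cup w$. For general $\eta$, put $Z=\diag(v\cup w)$ and $e=(\sqrt{\gamma_i})_i$. By \eqref{step} and the matrix determinant lemma, $y\cup\{0\}$ is the spectrum of
\[ Z-\frac{Zee^TZ}{e^TZe}. \]
The vector $e$ is at distance at most $\sqrt{2\eta}$ from its value at $\eta=0$, so this matrix moves by at most $C\sqrt\eta$ in trace norm. By Lidskii's inequality, $y$ moves by at most $C\sqrt\eta$ in $\ell^1$. Also $d$ moves by at most $C\eta$.

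By Lemma \ref{basic}(4), $\log\Phi(s';\cdot)$ is $CN$-Lipschitz for the $\ell^1$ norm on $[1/M,M]^{n+k-1}$. On the event $\{\eta\le(k/N)^2\}$, the integrand of Lemma \ref{basic}(2) is thus at least $e^{-Ck}$ times its value at $\eta=0$. Since $\kappa n\ge1$, the variable $\eta$ is stochastically smaller than Beta$(\kappa k,1)$. So this event has probability at least $(k/N)^{2\kappa k}$, and \eqref{freeze} follows.

Now apply \eqref{freeze} $k$ times, starting from $v=(x_1,\dots,x_{N-k})$. The resulting $y\in\R^{N-2k}$ satisfies $y_i\le x_i$. By monotonicity again,
\[ f(s;x)\ge f(s^+;x_1,\dots,x_{N-k})+f(0,\dots,0,s^-;(x_1,\dots,x_{N-2k})\cup w)-CkD . \]
We conclude by \eqref{pure} and \eqref{pureneg}.
\end{proof}

\subsection{Small arguments}\label{bulk}

\begin{prop}\label{small}
For all $x\in[1/M,M]^n$ and $s\in\R^n$,
\[ \Big|f(s;x)-\sum_{i=1}^ns_i\log\tS_{\mu_x}(-i/n)\Big|\le\frac Cn\big(|s|^2+\|s\|_1\big). \]
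\end{prop}

The linear term agrees with the description of the Cholesky pivots by the $S$-transform in \cite{GorSun}. Our proof goes through the ratios $r_i(x)=\bar e_i(x)/\bar e_{i-1}(x)$, where $\bar e_i=e_i/\binom ni$ is the normalized elementary symmetric polynomial. Up to inversion, these ratios form the finite $S$-transform of Arizmendi, Fujie, Perales and Ueda \cite{AFPU}, who proved its convergence. We need a rate, which we derive along the way.

\begin{proof}
\emph{Step 1: the ratios $r_i$.} Let $x^{(j)}$ be $x$ with $x_j$ removed. Put
\[ \pi^i_j=\frac{x_je_{i-1}(x^{(j)})}{e_i(x)}=\frac{x_je_{i-1}(x^{(j)})}{x_je_{i-1}(x^{(j)})+e_i(x^{(j)})},\qquad\pi_j^0=0 . \]
Then $\sum_j\pi_j^i=i$, and $\pi^i_j$ is non-decreasing in $i$ by Newton's inequalities. Moreover
\[ (n-i)\,r_{i+1}(x)=\sum_jx_j(1-\pi^i_j). \]
Hence $r_i\in[1/M,M]$. Subtracting two consecutive identities gives
\[ (n-i)(r_i-r_{i+1})=\sum_jx_j(\pi_j^i-\pi_j^{i-1})-r_i, \]
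so $|r_i-r_{i+1}|\le M/(n-i)$. Since $r_i(x^{-1})=1/r_{n+1-i}(x)$, we also have $|r_i-r_{i+1}|\le M^3/i$. Therefore
\begin{equation}\label{rlip}
|r_i(x)-r_{i+1}(x)|\le C/n .
\end{equation}

For $1\le i\le n$, let $v^i=\frac ni\pi^i$, and let $v^0=\mathbf 1$. Then $v^n=\mathbf 1$ and
\[ v^i_j=\frac{x_j}{\frac inx_j+(1-\frac in)\,r_i(x^{(j)})}\qquad(1\le i<n). \]
Each $v^i$ has entries in $[M^{-2},M^2]$, with average $1$. By \eqref{rlip}, $\|v^i-v^{i-1}\|_\infty\le C/n$ for $i\ge2$.

Comparing coefficients in \eqref{step} gives $d\,\bar e_{i-1}(y)=\bar e_i(x)\langle\gamma,v^i\rangle$. Setting $\xi_i=\log\langle\gamma,v^i\rangle-\log\langle\gamma,v^{i-1}\rangle$, we deduce that
\begin{equation}\label{mart}
d=r_1(x)e^{\xi_1},\qquad r_{i-1}(y)=r_i(x)e^{\xi_i}\quad(i\ge2).
\end{equation}
These identities hold for every point $\gamma$ of the simplex. At the $j$-th vertex $y=x^{(j)}$, and they give $r_i(x^{(j)})=r_i(x)+O(1/n)$ by \eqref{rlip}. For $i<n$, the identity $\sum_j(v^i_j-1)=0$ reads
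\[ \sum_j\frac{x_j-r_i(x^{(j)})}{\frac inx_j+(1-\frac in)r_i(x^{(j)})}=0 . \]
Comparing with \eqref{Sdef}, we obtain $r_i(x)=\tS_{\mu_x}(-i/n)+O(1/n)$. For $i=n$ both sides equal the harmonic mean. It is thus enough to bound
\[ \mathcal E_n(s;x)=f(s;x)-\sum_is_i\log r_i(x). \]

\emph{Step 2: one step of the recursion.} Let $w\in\R^n$ with $\sum w_j=0$. Write $\gamma=G/\sum G_j$ with independent Gamma$(\kappa)$ variables $G_j$. The sum is independent of $\gamma$, so Jensen's inequality gives, for $\|w\|_\infty\le\kappa n/2$,
\[ \E e^{\langle\gamma,w\rangle}\le\E e^{\langle G,w\rangle/\kappa n}=\prod_j\Big(1-\frac{w_j}{\kappa n}\Big)^{-\kappa}\le e^{2\|w\|_\infty^2/\kappa n}. \]
The final bound is trivial for larger $w$. So $\langle\gamma,w\rangle$ has sub-Gaussian norm at most $C\|w\|_\infty/\sqrt n$.

With $w^i=v^i-v^{i-1}$ we have
\[ \xi_i=\int_0^1\frac{\langle\gamma,w^i\rangle}{\langle\gamma,v^{i-1}+hw^i\rangle}\,dh . \]
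The denominator is bounded below and differs from $1$ by $O(n^{-1/2})$ in $L^2$. Hence $\xi_i$ has sub-Gaussian norm at most $C\|w^i\|_\infty/\sqrt n$, and $|\E\xi_i|\le C\|w^i\|_\infty/n$ by Cauchy--Schwarz. Put $\Xi=\sum s_i\xi_i$ and $V=|s_1|+\|s\|_1/n$. Then $\Xi$ has sub-Gaussian norm at most $CV/\sqrt n$ and $|\E\Xi|\le CV/n$, so
\[ \log\E e^{\kappa\Xi}\le C(V^2+V)/n . \]
By \eqref{mart} and Lemma \ref{basic}(2), $e^{\kappa\mathcal E_n(s;x)}=\E[e^{\kappa\Xi}e^{\kappa\mathcal E_{n-1}(s_2,\dots,s_n;y)}]$. Therefore
\begin{equation}\label{onestep}
\sup_x\mathcal E_n(s;x)\le\sup_y\mathcal E_{n-1}(s_2,\dots,s_n;y)+C(V^2+V)/n ,
\end{equation}
where the suprema are over spectra in $[1/M,M]$.

\emph{Step 3: iteration.} Suppose that $s$ is supported on the first $\lceil n/2\rceil$ coordinates. We apply \eqref{onestep} $\lceil n/2\rceil$ times. The dimension stays above $n/2$, and at the $i$-th step $V\le|s_i|+2\|s\|_1/n$. Summing gives
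\[ \mathcal E_n(s;x)\le C(|s|^2+\|s\|_1)/n . \]
Since $\mathcal E_n(s;x)=\mathcal E_n(s^*;x^{-1})$, the same bound holds for $s$ supported on the other coordinates. By convexity it holds for all $s$. Convexity and $\mathcal E_n(0;x)=0$ also give $\mathcal E_n(s;x)\ge-\mathcal E_n(-s;x)$, which is the lower bound.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
Both $\log I_N$ and $N\mathcal J_N$ are $O(N^2)$, so we may assume that $4k\le N$ and $\kappa N\ge2$. Write $\mu=\mu_x$ and $\mathcal R=kD+N\sigma_k(\theta)^2$. Put $s_j=N(u_j+t_j)$. By Lemma \ref{basic}(1), $\frac2\beta\log I_N(\theta,X)=f(s;x)$. Define
\[ p=k\wedge\#\{j:u_j>0\},\qquad q=k\wedge\#\{j:u_j<-1\},\qquad\mathcal B=\{p+1,\dots,N-q\}. \]

\emph{Step 1: $s$ is small on $\mathcal B$.} Let $\theta'$ keep only the $k$ largest coordinates of $\theta$ in absolute value, and let $s'$ be the corresponding vector. Sorting is a contraction for the Euclidean norm, so $|s-s'|\le N\sigma_k(\theta)$. The list $(\theta_i'-t_i)$ differs from $(-t_i)$ in at most $k$ places. Hence $s_j'\le k$ for $j>k$, and $s'_j\ge-k$ for $j\le N-k$.

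If $j\in\mathcal B$ and $j\le k$, then $u_j\le0$, so $s_j\le k$. Similarly $s_j\ge-k$ if $j\in\mathcal B$ and $j>N-k$. Thus $|s_j|\le k+|s_j-s_j'|$ for all $j\in\mathcal B$. Denoting by $s_{\mathcal B}$ the restriction of $s$ to $\mathcal B$, we get
\begin{equation}\label{sB}
\frac{|s_{\mathcal B}|^2}N\le C\mathcal R,\qquad\frac kN\|s_{\mathcal B}\|_1\le k^2+\frac{|s_{\mathcal B}|^2}N\le C\mathcal R .
\end{equation}

\emph{Step 2: removing $\mathcal B$.} Let $s^e$ be $s$ with the coordinates in $\mathcal B$ set to zero. By Lemma \ref{basic}(1), $f(s;x)$ is unchanged if we replace $s$ by
\[ \big(s_1,\dots,s_p,\ s_{N-q+1}-|\mathcal B|,\dots,s_N-|\mathcal B|,\ s_{\mathcal B}+q\mathbf 1\big), \]
and the same holds for $s^e$. Apply Lemma \ref{basic}(2) $p+q$ times, and then Lemma \ref{basic}(3). This gives
\[ \Phi(s;x)=\E[Z\,\Phi(s_{\mathcal B};y)],\qquad\Phi(s^e;x)=\E Z, \]
with the same positive random variable $Z$, and with $x_{i+p+q}\le y_i\le x_i$. In particular $W_1(\mu_y,\mu)\le Ck/N$. By Proposition \ref{small}, Lemma \ref{Jlem}(1) and \eqref{sB},
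\begin{equation}\label{split}
f(s;x)=f(s^e;x)+\sum_{j\in\mathcal B}s_j\log\tS_\mu(-t_j)+O(\mathcal R).
\end{equation}

\emph{Step 3: the terms in $\mathcal B$.} We claim that, for every $j$,
\begin{equation}\label{taylor}
J(u_j,x_j,\mu)-J(-t_j,\mu)=(u_j+t_j)\log\tS_\mu(-t_j)+O\big((u_j+t_j)^2\big).
\end{equation}
If $u_j\in[-1,0]$, this follows from Lemma \ref{Jlem}(1). If $u_j>0$, note that $\int(x\wedge x_j)d\mu=\tS_\mu(0)+O(t_j)$. Lemma \ref{Jlem}(1) and (2) then give
\[ J(u_j,x_j,\mu)=u_j\log\tS_\mu(-t_j)+O(u_j^2+u_jt_j),\quad-J(-t_j,\mu)=t_j\log\tS_\mu(-t_j)+O(t_j^2), \]
and we add the two. The case $u_j<-1$ is the same, with $\check\mu$, $-1-u_j$ and $1-t_j$ in place of $\mu$, $u_j$ and $t_j$. By \eqref{sB} and \eqref{taylor}, the sum in \eqref{split} equals the contribution of $\mathcal B$ to $N\mathcal J_N$ up to $O(\mathcal R)$.

\emph{Step 4: the other terms.} Let $\hat s_j=Nu_j$ for $j\le p$, let $\hat s_j=N(u_j+1)$ for $j>N-q$, and let $\hat s_j=0$ on $\mathcal B$. Then $\|\hat s-s^e\|_1\le2k^2$, and Proposition \ref{edge} applies to $\hat s$. Hence
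\[ f(s^e;x)=N\sum_{j\le p}J(u_j,x_j,\mu)+N\sum_{j>N-q}\big[J(u_j,x_j,\mu)-J(-1,\mu)\big]+O(kD). \]
Finally, $J(-t_j,\mu)=O(k/N)$ for $j\le p$, and $J(-t_j,\mu)=J(-1,\mu)+O(k/N)$ for $j>N-q$. Inserting this in \eqref{split} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $L=1+\|\theta\|_1$ and suppose that $L\le N$. We have $\sigma_k(\theta)^2\le L^2/k$. Taking $k=\lceil N^{1/3}L^{2/3}\rceil$ in Theorem \ref{main} gives
\begin{equation}\label{l1}
\Big|\frac2\beta\log I_N(\theta,X)-N\mathcal J_N(\theta,X,\mu_x)\Big|\le CNL\Big(\frac LN\Big)^{1/3}\log\frac{eN}L ,
\end{equation}
which is $o(NL)$ when $L=o(N)$.

It remains to replace $\mu_x$ by $\mu$. We have $J(u,\lambda,\mu_x)-J(u,\lambda,\mu)=o(1)\,u$ uniformly in $0<u\le M$ and $\lambda$. This follows from Lemma \ref{Jlem}(2) for small $u$, and from Lemma \ref{Jlem}(3) otherwise. The same holds for the inverted measures, and $\tS_{\mu_x}\to\tS_\mu$ uniformly on $[-1,0]$. So the $j$-th term of $\mathcal J_N$ changes by $o(1)|u_j+t_j|$, uniformly in $j$. Sorting is a contraction in $\ell^1$, so $\sum_j|u_j+t_j|\le\|\theta\|_1$. This proves (1).

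In (2), each index $i$ with $\theta_i=0$ contributes $J(-t_i,\mu)$ to both sums in $\mathcal J_N$, because $J$ does not depend on $\lambda$ on $[-1,0]$. These terms cancel, and the remaining ones converge by Lemma \ref{Jlem}(3).
\end{proof}

\subsection{Optimality}\label{opt}

\begin{proof}[Proof of Proposition \ref{sharp}]
Here $\kappa=1$, the $P_\alpha$ are Schur polynomials, and $I_N=\bar P_\alpha(x)$ for the rectangle $\alpha=(N^k)$. For $\zeta\subset\alpha$ we have $P_{\alpha/\zeta}(4,\dots,4)=4^{kN}P_\zeta(\frac14,\dots,\frac14)$ in $k$ variables. By the Cauchy identity,
\[ P_\alpha(x)=4^{kN}\sum_{\zeta\subset\alpha}P_\zeta(1^{N-k})P_\zeta(\tfrac14,\dots,\tfrac14)\le4^{kN}(4/3)^{k(N-k)} . \]
The formulas of Weyl and Stirling give
\[ \log P_\alpha(1^N)=\sum_{i=1}^k\log\frac{\binom{2N-i}N}{\binom{N+k-i}N}=kN\log4-\frac{k^2}2\log\frac Nk+O(k^2). \]
Hence $\log I_N\le kN\log\frac43+\frac12k^2\log\frac Nk+O(k^2)$.

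Only the indices $j\le k$ contribute to $\mathcal J_N$. For them $u_j=1-t_j\ge5/6$ and $NJ(-t_j,\mu_x)=O(k)$. Write $z=4e^h$ with $h>0$. The $h$-derivative of $Nu_j\log z-(N-k)\log(1-1/z)$ is at least $N/2$, and $-k\log(1-4/z)\ge-k\log h$. Therefore
\[ NJ(u_j,4,\mu_x)\ge N\log\frac43+\inf_{h>0}\Big(\frac{Nh}2-k\log h\Big)-Ck\ge N\log\frac43+k\log\frac Nk-Ck . \]
Summing over $j\le k$ gives the result.
\end{proof}

\section{The case of extensive rank}\label{ext}

For $a,\ell\in\R^N$, let $e^{\kappa b_\kappa(\ell;a)}$ be the integral \eqref{HO} with $Q_m$ in place of $Q_m^{\rm sh}$. This is the multivariate Bessel function with arguments $\kappa\ell$ and $a$ \cite{GuhKoh,GorMar}. It is symmetric in $\ell$, and it satisfies $b_\kappa(c\ell;a/c)=b_\kappa(\ell;a)$ for $c>0$ and $b_\kappa(\ell;0)=0$. For $\kappa=1$,
\[ e^{b_1(\ell;a)}=HCIZ(\diag(a),\diag(\ell)/N). \]
By the Schur--Horn theorem, $(\Sigma_j-\Sigma_{j-1})_j$ lies in the convex hull of the permutations of $a$. Hence $b_\kappa(\cdot\,;a)$ is $|a|$-Lipschitz.

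\subsection{Reduction to the additive integral}

Let $\chi(v)=\log\frac{\sinh(v/2)}{v/2}$ and $\Theta(a)=\sum_{i<j}\chi(a_i-a_j)$. In the ratio $Q^{\rm sh}_m/Q_m$ the singularities cancel. Guionnet and Huang \cite{GuiHua} use a similar cancellation to compare Macdonald and Jack weights. Here it yields a pointwise bound.

\begin{lemma}\label{HOBessel}
For all $x\in(0,\infty)^N$ and $s\in\R^N$, with $a=\log x$,
\[ |f(s;x)-b_\kappa(s+\rho;a)+\Theta(a)|\le\frac{|\kappa-1|}{2\kappa}\,N\log\frac{x_1}{x_N}. \]
\end{lemma}

\begin{proof}
Let $c=a^m$ and $c'=a^{m-1}$ be consecutive levels of the array, and let $\sigma=\sum_i\delta_{c_i}-\sum_j\delta_{c'_j}$. Since $\chi$ is even and $\chi(0)=0$,
\[ \log\frac{Q^{\rm sh}_m(c,c')}{Q_m(c,c')}=\kappa\Theta(c')-\kappa\Theta(c)-\frac{\kappa-1}2\iint\chi(v-v')\,d\sigma(v)\,d\sigma(v'). \]
By interlacing, $\int h\,d\sigma=h(c_m)+\int_Eh'$ for smooth $h$, where $E=\bigcup_j[c_j',c_j]\subset[c_m,c_1]$. The double integral therefore equals
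\[ 2\int_E\chi'(v-c_m)\,dv-\int_E\int_E\chi''(v-v')\,dv\,dv' . \]
The function $\chi'$ is odd and increases from $-\frac12$ to $\frac12$, so each of these two terms lies in $[0,|E|]$. Their difference is at most $|E|\le\log(x_1/x_N)$ in absolute value. Summing over $m$, the terms in $\Theta$ telescope to $-\kappa\Theta(a)$. We conclude by \eqref{PhiH}.
\end{proof}

For $\kappa=1$ the error vanishes, and the lemma is the Gelfand--Naimark formula.

\subsection{Changing the value of $\beta$}

\begin{lemma}\label{coupling}
If $|a|,|\ell|\le R$ with $R=O(N)$, then $|b_\kappa(\ell;a)-b_1(\ell;a)|\le CN^{7/4}$.
\end{lemma}

\begin{proof}
We may assume that $a$ and $\ell$ lie in the chamber $\mathcal W=\{z_1\ge\dots\ge z_N\}$. As in \cite{GZ,HuaMcS}, we view the Bessel function as a transition density. Let $W$ be a standard Brownian motion in $\R^N$. For every $\kappa>0$ and $a\in\mathcal W$, the equation
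\begin{equation}\label{DBM}
dZ_t=\kappa^{-1/2}dW_t+\nabla\log\Delta(Z_t)\,dt,\qquad Z_0=a,
\end{equation}
has a unique strong solution in $\mathcal W$, which is a time change of the radial Dunkl process \cite{Dem}. By \cite{Ros}, the density of $Z_1$ on $\mathcal W$ is
\begin{equation}\label{heat}
c_{N,\kappa}\exp\Big(\kappa\Big[b_\kappa(z;a)-\frac{|a|^2+|z|^2}2\Big]\Big)\Delta(z)^{2\kappa},
\end{equation}
where $c_{N,\kappa}$ does not depend on $a$. Put $\Lambda=4R+N^{5/4}$ and
\[ F_\kappa(a)=\frac1\kappa\log\E\,e^{-\kappa\Lambda|Z_1-\ell|}. \]

\emph{Step 1: $F_\kappa$ depends little on $\kappa$.} For a bounded Borel functional $\Psi$, the Bou\'e--Dupuis formula \cite{BouDup} reads
\[ \log\E e^{\Psi(W)}=\sup_v\E\Big[\Psi\Big(W+\int_0^\cdot v_t\,dt\Big)-\frac12\int_0^1|v_t|^2dt\Big], \]
where $v$ ranges over progressively measurable square integrable processes. Let $T>0$, apply this to $\Psi=-\kappa\Lambda(|Z_1-\ell|\wedge T)$, and replace $v$ by $\sqrt\kappa\,v$. We get
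\[ \frac1\kappa\log\E e^{-\kappa\Lambda(|Z_1-\ell|\wedge T)}=\sup_v\E\Big[-\Lambda(|Z_1^{\kappa,v}-\ell|\wedge T)-\frac12\int_0^1|v_t|^2dt\Big]. \]
Here $Z^{\kappa,v}$ solves \eqref{DBM} with the additional drift $v_t\,dt$, because the law of the shifted path is absolutely continuous with respect to Wiener measure.

Compare $Z^{\kappa,v}$ and $Z^{1,v}$ for the same $W$ and $v$. The control cancels in their difference. Since $\log\Delta$ is concave on $\mathcal W$, the remaining drift can only decrease their distance. It\^o's formula gives
\[ \E|Z_1^{\kappa,v}-Z_1^{1,v}|^2\le(\kappa^{-1/2}-1)^2N . \]
Taking the supremum over $v$ and letting $T\to\infty$, we obtain for every $a\in\mathcal W$
\begin{equation}\label{Fk}
|F_\kappa(a)-F_1(a)|\le C\Lambda\sqrt N\le CN^{7/4}.
\end{equation}

\emph{Step 2: $F_\kappa$ determines $b_\kappa$.} Let $\nu$ be the probability measure on $\mathcal W$ with density proportional to $e^{-\kappa\Lambda|z-\ell|-\kappa|z-\ell|^2/2}\Delta(z)^{2\kappa}$. By \eqref{heat},
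\[ F_\kappa(a)-F_\kappa(0)+\frac{|a|^2}2=\frac1\kappa\log\int e^{\kappa h_1}d\nu-\frac1\kappa\log\int e^{\kappa h_0}d\nu , \]
where $h_0(z)=-\langle\ell,z-\ell\rangle$ and $h_1=h_0+b_\kappa(\cdot\,;a)$. Both functions are $\epsilon\Lambda$-Lipschitz, with $\epsilon=2R/\Lambda\le\frac12$.

The map $z\mapsto z'=\ell+(1-\epsilon)(z-\ell)$ sends $\mathcal W$ into itself, and $\Delta(z')\ge(1-\epsilon)^{N(N-1)/2}\Delta(z)$. This change of variables gives
\[ \int e^{\kappa\epsilon\Lambda|z-\ell|}d\nu(z)\le(1-\epsilon)^{-N-\kappa N(N-1)}\le e^{C\epsilon N^2}. \]
For $h=h_0$ or $h_1$, the two integrals $\int e^{\pm\kappa(h-h(\ell))}d\nu$ are thus at most $e^{C\epsilon N^2}$. Their product is at least $1$, so they are also at least $e^{-C\epsilon N^2}$. Since $\epsilon=O(N^{-1/4})$,
\[ b_\kappa(\ell;a)=F_\kappa(a)-F_\kappa(0)+\tfrac12|a|^2+O(N^{7/4}). \]
The same identity holds for $\kappa=1$, and \eqref{Fk} at $a$ and at $0$ completes the proof.
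\end{proof}

\begin{proof}[Proof of Theorem \ref{extensive}]
Let $a=\log x$ and $\ell=N\theta+\rho$. Then $|a|=O(N^{1/2})$ and $|\ell|=O(N^{3/2})$, so Lemma \ref{coupling} applies to the pair $(\ell/\sqrt N,\sqrt N a)$. Lemma \ref{HOBessel} with $\kappa=1$ and $s=0$ gives $\Theta(a)=b_1(\rho;a)$. Hence
\[ \frac2\beta\log I_N(\theta,X)=b_1(N\theta+\rho;a)-b_1(\rho;a)+O(N^{7/4}), \]
with no error if $\beta=2$. We have $\rho_i=N(\frac12-t_i)$, and the constant $\frac12$ cancels in the difference. This proves $|R_N|\le CN^{7/4}$, and the limit follows from \cite{GZ}.

Let $L=1+\|\theta\|_1$. If $L\ge N^{13/16}$, then $N^{7/4}\le N^{15/16}L$. If $L<N^{13/16}$, we apply \eqref{l1} for $\beta$ and for $2$. Since $\mathcal J_N$ does not depend on $\beta$, this gives $|R_N|\le CN^{15/16}L\log(eN)$.
\end{proof}

\section{Conclusion and open questions}

Both questions raised at the end of \cite{Hus} now have an answer. A coordinate $\vartheta$ placed at position $\tau N$ contributes $J(\vartheta-\tau,\lambda,\mu)-J(-\tau,\mu)$, and it can feel an outlier only if $\vartheta-\tau\notin[-1,0]$. For a growing support, the formula stays additive as long as $\|\theta\|_1=o(N)$. If that support lies in the first $o(N)$ coordinates, the shifts $t_i$ are negligible and the symmetry in $\theta$ is restored in the limit. Otherwise the symmetry is in the numbers $\theta_i-t_i$.

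Two quantitative points remain open. We proved that the error term of Theorem \ref{main} is attained only for $\beta=2$. Also, the exponent $7/4$ in Theorem \ref{extensive} comes from the coupling in Lemma \ref{coupling}, and we do not claim that it is optimal. It would be interesting to know whether $R_N=O(N\log N)$.

\end{document}
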